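\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\title{The number of facets of contact polytopes and of cut polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Cont}{C}
\DeclareMathOperator{\CUT}{CUT}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\spn}{span}

\begin{document}

\begin{abstract}
We show that the largest number of facets of the contact polytope of an $n$-dimensional lattice is $2^{\Theta(n\log n)}$. By the same method we show that the cut polytope on $n$ points has $2^{\Theta(n^2\log n)}$ facets, and that there are $2^{\Theta(n^2\log n)}$ inequivalent perfect Delone polytopes of dimension at most~$n$.
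\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a \textit{lattice}, that is, the integral span of a basis of an $n$-dimensional Euclidean space, and let $\Min L$ be its set of shortest non-zero vectors. The \textit{contact polytope} of $L$ is
\[
\Cont(L)=\conv \Min L .
\]
Its facets describe the holes between the balls which touch a fixed ball of the lattice packing.

For the root lattice $A_n$ there are $2^{n+1}-2$ facets. For the Leech lattice, Dutour Sikiri\'c, Sch\"urmann, Vallentin \cite{DSV10} found more than $10^{21}$. Orthogonal sums of fixed examples give only exponential growth, and we know of no earlier family which does better. In this paper we show that the true order of growth is factorial.

\begin{theorem}\label{th:contact}
Let $F(n)$ be the largest number of facets of the contact polytope of an $n$-dimensional lattice. Then
\[
n^{(1/2-o(1))n}\le F(n)\le 2^n(n+1)!.
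\]
\end{theorem}

The exceptional facet in \cite{DSV10}, which has $552$ vertices, belongs to a second class of objects which we count. For a polynomial $f$ of degree at most two, let $Z(f)$ be its set of zeros in $\ZZ^d$. Suppose that $f\ge0$ on $\ZZ^d$, that the quadratic part of $f$ is positive definite, and that $Z(f)$ affinely spans $\RR^d$. Then $\conv Z(f)$ is a \textit{Delone polytope}. It is \textit{perfect}, or \textit{extreme}, if every polynomial of degree at most two which vanishes on $Z(f)$ is a multiple of $f$. Two Delone polytopes are \textit{equivalent} if an affine automorphism of $\ZZ^d$ maps one to the other.

Perfect Delone polytopes were studied by Erdahl \cite{E} and by Deza, Laurent \cite[Chapter 16]{DL}. They govern the local maxima of the lattice covering density \cite{DSV12}. Up to dimension seven there are just four of them \cite{DS}. Infinite series were constructed in \cite{D05,EOR}, but these give only polynomially many in each dimension.

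\begin{theorem}\label{th:delone}
Let $N(n)$ be the number of equivalence classes of perfect Delone polytopes of dimension at most $n$. Then
\[
n^{(1/8-o(1))n^2}\le N(n)\le n^{(4+o(1))n^2}.
\]
\end{theorem}

We deduce the lower bound from a result on the \textit{cut polytope} $\CUT_n$, the convex hull of the incidence vectors of the cuts in the complete graph $K_n$. Its facets are known completely only for $n\le8$, see \cite{DD}. Many families of facets are collected in \cite{DL}, and Ziegler \cite{Z} discusses $\CUT_n$ as a natural candidate for a $0/1$-polytope with very many facets. We are not aware of an earlier lower bound which is superexponential in the dimension $\binom n2$.

\begin{theorem}\label{th:cut}
The number of facets of $\CUT_n$ lies between $n^{(1/8-o(1))n^2}$ and $n^{(1+o(1))n^2}$.
\end{theorem}

For $n\ge5$ the symmetry group of $\CUT_n$ has order $2^{n-1}n!$, so the same bounds hold for the number of orbits of facets.

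The lower bounds rest on one idea. We find a function which subdivides a cube into factorially many cells, and which a few additional vertices determine up to a scalar. Then many copies of the cube can choose their cells independently, and every choice gives a facet. This is a form of the lifting of facets going back to Padberg \cite{P}. The upper bounds follow from a volume argument, which is standard for $0/1$-polytopes \cite{Z} and which van Woerden \cite{W} used for perfect quadratic forms.

Section~\ref{sec:counting} contains two general facts about facets. We treat contact polytopes in Section~\ref{sec:contact}, cut polytopes in Section~\ref{sec:cut} and Delone polytopes in Section~\ref{sec:delone}. Section~\ref{sec:remarks} says what remains open.

\section{Counting facets}
\label{sec:counting}

We write $|x|$ for the sum of the coordinates of $x$, we write $\varepsilon_j$ for the unit vectors, and we put $t_+=\max(t,0)$. Logarithms are natural.

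Let $Y$ be a finite set of points and let $f$ be an affine function which is non-negative and not identically zero on $Y$. Recall that $f$ defines a facet of $\conv Y$ if and only if every affine function vanishing at the zeros of $f$ in $Y$ agrees on $Y$ with a multiple of $f$.

\begin{lemma}\label{lem:facets}
\textup{(i)} An $s$-dimensional polytope $P$ with vertices in an $s$-dimensional lattice of covolume $1$ has at most $(s+1)!\vol P$ facets.

\textup{(ii)} Let $\Phi$ be a face of a polytope $P$. Every facet of $\Phi$ is the intersection of $\Phi$ with a facet of $P$. So $P$ has at least as many facets as $\Phi$.
\end{lemma}

\begin{proof}
(i) Triangulate $P$ using its vertices. There are at most $s!\vol P$ simplices, and every facet of $P$ contains a facet of one of them.

(ii) A facet $G$ of $\Phi$ is the intersection of the facets of $P$ containing it. One of these does not contain $\Phi$, and so it meets $\Phi$ in $G$.
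\end{proof}

The upper bound in Theorem~\ref{th:contact} follows at once. We may replace $L$ by its intersection with the span of $\Min L$ and scale it to covolume $1$. The interior of $\Cont(L)$ contains no non-zero lattice vector, so its volume is at most $2^n$ by Minkowski's theorem. Now apply (i).

\section{Contact polytopes}
\label{sec:contact}

For a linear subspace $W\subseteq\RR^M$ and an integer $w\ge1$ put
\[
Y(W,w)=\{y\in W\cap\{0,1\}^M : |y|=w\}.
\]
First we construct such a set with small $w$ and with many facets. Then we lift it to the shortest vectors of a lattice of slightly larger dimension.

\subsection{A polytope with many facets}

\begin{proposition}\label{prop:sparse}
Let $a\ge2$, $m\ge1$ and $M=(m+a-1)(2a+1)+a+5$. There is a subspace $W\subseteq\RR^M$ of dimension at most $(m+4)(a+1)$ such that $\conv Y(W,a+3)$ has at least $(a!)^m$ facets.
\end{proposition}

\begin{proof}
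We use $m$ \textit{free rows} $1,\dots,m$ and $a-1$ \textit{auxiliary rows} $k^*$, where $0\le k\le a-2$. Every row $i$ has coordinates $e_i$ and $x_{ij},\bar x_{ij}$ for $1\le j\le a$. The remaining coordinates are $z_0,\dots,z_a$ and $q_{00},q_{01},q_{10},q_{11}$. With $h=\sum_i e_i$, we define $W$ by
\begin{gather*}
x_{ij}+\bar x_{ij}=e_i,\qquad x_{k^*j}=e_{k^*}\ \ (j\le k),\qquad x_{k^*j}=0\ \ (j\ge k+3),\\
\sum_t z_t=h,\qquad \sum_t t z_t=\sum_{i,j}x_{ij},\qquad q_{00}+q_{01}+q_{10}+q_{11}=h,\\
q_{10}+q_{11}=\sum_k x_{k^*,k+1},\qquad q_{01}+q_{11}=\sum_k x_{k^*,k+2}.
\end{gather*}
Then $\dim W=m(a+1)+3(a-1)+(a-1)+1\le(m+4)(a+1)$.

On $W$ the sum of all coordinates is $(a+3)h$. So a point of $Y=Y(W,a+3)$ has exactly one row $i$ with $e_i=1$, and it is determined by $i$ and $x=(x_{i1},\dots,x_{ia})$. In a free row, $x$ is any element of $\{0,1\}^a$. In row $k^*$ it is $(1,\dots,1,\xi,\eta,0,\dots,0)$ with $k$ leading ones and arbitrary $\xi,\eta\in\{0,1\}$. In free rows we put $\xi=\eta=0$. Then $z_{|x|}=q_{\xi\eta}=1$, and the other $z$- and $q$-coordinates vanish. Hence the affine functions on $Y$ are exactly the functions
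\begin{equation}\label{eq:affine}
(i,x)\longmapsto c(|x|)+\gamma\,\xi\eta+\ell_i(x),
\end{equation}
where $c$ is any function on $\{0,\dots,a\}$, $\gamma\in\RR$, and every $\ell_i$ is affine.

Choose permutations $\pi_1,\dots,\pi_m$ of $\{1,\dots,a\}$. Define $f=0$ on the auxiliary rows and
\[
f(i,x)=\sum_{j=1}^a(2\pi_i(j)-1)x_j-|x|^2
\]
on the free rows. This has the form \eqref{eq:affine} with $c(t)=-t^2$ and $\gamma=2$, because $2\xi\eta-(k+\xi+\eta)^2$ is affine on $\{0,1\}^2$. The sum of the first $s$ odd numbers is $s^2$. So $f\ge0$, and its zeros in a free row $i$ are the indicator vectors of the sets $\pi_i^{-1}\{1,\dots,s\}$ with $0\le s\le a$. These affinely span $\RR^a$, and they determine $\pi_i$. Since $a\ge2$, the function $f$ is not identically zero.

Let $f'$ be of the form \eqref{eq:affine}, with data $c',\gamma',\ell'_i$, and suppose that it vanishes at the zeros of $f$. The alternating sum over the four points of row $k^*$ gives
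\[
c'(k+2)-2c'(k+1)+c'(k)+\gamma'=0\qquad(0\le k\le a-2).
\]
So $c'(t)+\gamma' t^2/2$ is affine in $t$, and $f'-\gamma'f/2$ is affine on every row. It vanishes on an affinely spanning subset of every row, and hence on $Y$. Thus $f$ defines a facet, and different choices of permutations give different facets.
\end{proof}

\subsection{Spanning sets}

We will need a random subset of a large set of vectors to span the same space as the whole set. For this we use a version of Forster's normalization \cite{F}.

\begin{lemma}\label{lem:forster}
Let $X\subseteq\RR^p\setminus\{0\}$ be finite and non-empty. There are a subspace $U$, a set $X'\subseteq X\cap U$ with $|X'|\ge|X|/p$, and an invertible linear map $A$ of $U$, such that the unit vectors $\hat x=Ax/\|Ax\|$ satisfy
\[
\sum_{x\in X'}(b\cdot\hat x)^2\ge\frac{|X'|}{2p}\qquad\text{for all unit vectors } b\in U.
\]
\end{lemma}

\begin{proof}
Repeatedly remove a maximal linearly independent subset from $X$, until nothing is left. The spans of these subsets are nested, so there are at most $p$ different ones. Hence for some subspace $U$, of dimension $d$ say, there is a disjoint union $X'\subseteq X$ of bases of $U$ with $|X'|\ge|X|/p$. By Hadamard's inequality, applied to each of these bases, the function
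\[
\phi(A)=\frac1{|X'|}\sum_{x\in X'}\log\|Ax\|^2-\frac1d\log(\det A)^2
\]
is bounded from below. Choose $A$ with $\phi(A)<\inf\phi+1/(10d)$. Let $T$ multiply $b$ by $\sqrt2$ and fix its orthogonal complement. Then
\[
-\frac1{10d}<\phi(TA)-\phi(A)\le\frac1{|X'|}\sum_{x\in X'}(b\cdot\hat x)^2-\frac{\log2}{d},
\]
and $\log2-1/10>1/2$.
\end{proof}

\subsection{The lattice}

Two ingredients of the next construction are known. The power sum congruences define Craig's lattices \cite[Chapter 8]{CS}. Their cosets with many short vectors were used by Bennett, Peikert \cite{BP}, and related lattices have recently given large kissing numbers \cite{LK,BHLS}. Attaching prescribed $0/1$-vectors to such a coset by a random linear map goes back to Micciancio \cite{M}. What we add is control of the facets.

\begin{proposition}\label{prop:lattice}
There is an absolute constant $C$ with the following property. Suppose that $Y=Y(W,w)\subseteq\RR^M$ has at least two elements. Then there is a lattice $L$ of dimension at most $\dim W+Cw^2(\log M)^4$ such that $\Cont(L)$ is full-dimensional and has at least as many facets as $\conv Y$.
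\end{proposition}

\begin{proof}
We may assume that $Y$ spans $W$. Let $u=\lceil C_1\log M\rceil$, where the constant $C_1$ is so large that $u\ge3$ and $e^u\ge6400u^4M^2$. Put
\[
k=10u^2w,\qquad r=10uw,\qquad v=2k-r,
\]
and choose a prime $p$ with $32k^2\le p\le64k^2$. Then $p\le 6400u^4w^2\le e^u$.

\textit{Step 1: Power sums.} Index the coordinates of $\ZZ^p$ by $\FF_p$ and define
\[
\sigma(x)=\Bigl(\sum_{i\in\FF_p}x_i\,i^j\Bigr)_{1\le j<k}\in\FF_p^{k-1}.
\]
We claim that
\begin{equation}\label{eq:craig}
x\ne0,\quad |x|=0,\quad\sigma(x)=0\qquad\text{imply}\qquad\|x\|^2\ge2k.
\end{equation}
Indeed, the positive and the negative part of $x$ are disjoint multisets in $\FF_p$ of the same size $s$. If $s<k$, then they have the same first $s$ power sums. Since $s<p$, Newton's identities show that they are equal, which is absurd. So $\|x\|^2\ge2s\ge2k$.

By the pigeonhole principle there is a value $\sigma_0$ such that the set
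\[
X=\{x\in\{0,1\}^p:|x|=v,\ \sigma(x)=\sigma_0\}
\]
satisfies
\[
|X|\ge\binom pv p^{-k}\ge\Bigl(\frac p{2k}\Bigr)^{2k}p^{-r-k}\ge8^ke^{-ur}=(8/e)^k\ge e^k.
\]
Apply Lemma~\ref{lem:forster} to $X$ to get $U$, $X'$ and the vectors $\hat x$.

\textit{Step 2: A random congruence.} Call $y\in\ZZ^M$ \textit{small} if $\|y\|^2\le4uw$. All elements of $Y$ are small. A small vector is a sum of $4uw$ vectors from $\{0,\pm\varepsilon_1,\dots,\pm\varepsilon_M\}$. So the number of small vectors is at most
\[
(2M+1)^{4uw}\le K:=e^{2k/5}.
\]
Choose a prime $\ell$ with $4K<\ell\le8K$, and choose $(\alpha,\beta)\in\FF_\ell^p\times\FF_\ell^M$ uniformly at random. We claim that with positive probability:
\begin{enumerate}
\item[(a)] no small $y\ne0$ satisfies $\beta\cdot y=0$;
\item[(b)] for every $y\in Y$ the set $X_y=\{x\in X':\alpha\cdot x+\beta\cdot y=0\}$ spans $U$.
\end{enumerate}
A small vector $y\neq0$ is non-zero modulo $\ell$, so (a) fails with probability at most $K/\ell<1/4$.

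For (b) fix $y\in Y$. Two different non-zero $0/1$-vectors are linearly independent modulo $\ell$. So the events $x\in X_y$, for $x\in X'$, have probability $1/\ell$ and are pairwise independent. Consider the operator $S=\sum_{x\in X_y}\hat x\hat x^{\mathsf T}$ on $U$. All eigenvalues of $\EE S$ are at least $|X'|/(2p\ell)$, and in the Frobenius norm $\EE\|S-\EE S\|^2\le|X'|/\ell$. By Chebyshev's inequality, $S$ is singular with probability at most
\[
4p^2\ell/|X'|\le4p^3\ell e^{-k}.
\]
Summing over $Y$, we see that (b) fails with probability at most
\[
32p^3K^2e^{-k}\le32e^{3u-2u^2}<1/2.
\]
This proves the claim. Fix $\alpha,\beta$ satisfying (a) and (b).

\textit{Step 3: The shortest vectors.} Let $L$ be the group of all $(x,y)\in(\ZZ^p\cap U)\times(\ZZ^M\cap W)$ such that, for some integer $h$,
\[
|x|=hv,\qquad|y|=hw,\qquad\sigma(x)=h\sigma_0,\qquad\alpha\cdot x+\beta\cdot y=0\ \text{ in }\FF_\ell.
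\]
We give $(x,y)$ the squared length $\|x\|^2+5u\|y\|^2$, and we put $\mu=v+5uw$. Note that $\mu<2k$.

An integer $t$ satisfies $t^2\ge t$, with equality only for $t\in\{0,1\}$. So for $h\ge1$ the squared length is at least $h\mu$. It equals $\mu$ exactly when $h=1$ and both $x$ and $y$ are $0/1$-vectors. The case $h\le-1$ is symmetric. Now let $h=0$ and $(x,y)\ne0$. If $x\ne0$, then the squared length is at least $2k$ by \eqref{eq:craig}. If $x=0$, then by (a) it exceeds $5u\cdot4uw=2k$. Therefore $\Min L=T\cup(-T)$, where
\[
T=\{(x,y)\in(X\cap U)\times Y:\alpha\cdot x+\beta\cdot y=0\}.
\]

\textit{Step 4: The facets.} For a non-empty set $Y'\subseteq Y$ let $T(Y')$ consist of the $(x,y)\in T$ with $y\in Y'$. By (b), the differences of the elements of any $X_y$ span $\{x\in U:|x|=0\}$. Hence
\begin{equation}\label{eq:span}
\dim\spn T(Y')=\dim U-1+\dim\spn Y'.
\end{equation}
In particular $T$ spans the space $\{(x,y)\in U\times W:|x|/v=|y|/w\}$, which contains $L$. So $\Cont(L)$ is full-dimensional, and $L$ has dimension less than $\dim W+p$.

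The polytope $\conv T$ is the face of $\Cont(L)$ given by $h=1$, and it projects onto $\conv Y$. By \eqref{eq:span}, the preimage of every facet of $\conv Y$ is a facet of $\conv T$. Lemma~\ref{lem:facets}(ii) finishes the proof.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{th:contact}]
For large $n$ put
\[
a=\Bigl\lfloor\frac{\sqrt n}{(\log n)^3}\Bigr\rfloor,\qquad m=\Bigl\lfloor\frac{n-n/\log n}{a+1}\Bigr\rfloor-4.
\]
Proposition~\ref{prop:sparse} gives $\dim W\le n-n/\log n$, $M=O(n)$ and $w=a+3$. Proposition~\ref{prop:lattice} adds only $O(n/(\log n)^2)$ dimensions. So we obtain a lattice of dimension at most $n$ whose contact polytope has at least $(a!)^m$ facets. Adding an orthogonal summand of rank one with the same minimum replaces the contact polytope by a bipyramid, so we can reach dimension $n$ without losing facets. Finally, $m\log a!=(1/2-o(1))\,n\log n$.
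\end{proof}

\section{Cut polytopes}
\label{sec:cut}

The cut polytope $\CUT_{n+1}$ is affinely isomorphic to the \textit{correlation polytope}
\[
P_n=\conv\bigl\{(u_iu_j)_{1\le i\le j\le n}:u\in\{0,1\}^n\bigr\},
\]
see \cite[Section 5.2]{DL}. The affine functions on $P_n$ are the multilinear polynomials in $u$ of degree at most two. Since $P_n$ lies in the unit cube of dimension $s=n(n+1)/2$, it has at most $(s+1)!=n^{(1+o(1))n^2}$ facets by Lemma~\ref{lem:facets}(i).

The lower bound in Theorem~\ref{th:cut} follows from the next proposition with $a=\lfloor n/4\rfloor$ and $m=n-2a-2$. By an \textit{affine basis} of $\ZZ^n$ we mean the vertex set of a unimodular simplex.

\begin{proposition}\label{prop:cut}
Let $a,m\ge1$ and $n=2a+m+2$. There is an affine basis $B\subseteq\{0,1\}^n$ of $\ZZ^n$ such that at least $(a!)^m$ facets of $P_n$ contain all the vertices corresponding to $B$.
\end{proposition}

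\begin{proof}
Write $u=(x,y,e)$ with $x\in\{0,1\}^a$, $y\in\{0,1\}^{a+1}$ and $e=(e_0,\dots,e_m)$. For a permutation $\pi$ of $\{1,\dots,a\}$ define
\[
q_\pi(x,y)=\binom{|y|}2+\sum_{t=1}^a x_t\,(\pi(t)-|y|).
\]
We have $\sum_{t=1}^a(s-t)_+=\binom s2$ for $0\le s\le a+1$. So $q_\pi\ge0$, with equality exactly when
\[
x_t=1\ \text{ for }\pi(t)<|y|\qquad\text{and}\qquad x_t=0\ \text{ for }\pi(t)>|y|.
\]
Let $q$ be the polynomial belonging to the identity permutation. Among its zeros are
\[
(0,0),\qquad(0,\varepsilon_j)\ \ (1\le j\le a+1),\qquad(\varepsilon_1+\dots+\varepsilon_t,\ \varepsilon_1+\dots+\varepsilon_t)\ \ (1\le t\le a).
\]
They form an affine basis $B_0$ of $\ZZ^{2a+1}$. By symmetry, the zeros of every $q_\pi$ are affinely spanning and include $(0,0)$.

We also use
\[
q_*(x,y)=\binom{|y|}2+|y|\,(a-|x|)\ge0.
\]
It vanishes at all points $(x,0)$ and $((1,\dots,1),\varepsilon_j)$, so its zeros are affinely spanning too. All these polynomials have the same quadratic part.

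The equations $e_ie_j=0$, for $i\ne j$, define a face $\Phi$ of $P_n$. Its vertices are those with $|e|\le1$. For permutations $\pi_1,\dots,\pi_m$ put
\[
f=q+e_0(q_*-q)+\sum_{i=1}^m e_i(q_{\pi_i}-q).
\]
This polynomial has degree two. It is non-negative and not identically zero on $\Phi$, and its zeros determine the permutations. It vanishes on the set $B$ consisting of $B_0\times\{0\}$ and the $m+1$ points $(0,0,\varepsilon_i)$, which is an affine basis of $\ZZ^n$. By Lemma~\ref{lem:facets}(ii) it suffices to show that $f$ defines a facet of $\Phi$.

An affine function on $\Phi$ has the form
\[
f'=q'(x,y)+\sum_{i=0}^m e_i\,\ell_i(x,y),
\]
with $q'$ multilinear of degree at most two and $\ell_i$ affine. Suppose that $f'$ vanishes at the zeros of $f$. Then $q'+\ell_0$ vanishes at all points $(x,0)$, so $q'$ contains no monomial $x_sx_t$. Thus
\[
q'=g(y)+\sum_{t=1}^a x_t\,g_t(y)
\]
with $g$ of degree at most two and $g_t$ affine.

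The polynomial $q'$ vanishes at the zeros of $q$. If $|y|=t$, then there are two such zeros over $y$ which differ only in $x_t$. Hence $g_t(y)=0$. Since $1\le t\le a$, these $y$ affinely span the hyperplane $|y|=t$ of $\RR^{a+1}$. So $g_t=\lambda_t(t-|y|)$ for some $\lambda_t\in\RR$. Evaluating $q'$ at a zero of $q$ over an arbitrary $y$ now gives
\[
g(y)=\sum_{t=1}^a\lambda_t\,(|y|-t)_+.
\]
Take the mixed second difference of $g$ in the variables $y_1,y_2$, at a point with $y_1=y_2=0$ and $|y|=t-1$. By this formula it equals $\lambda_t$. It also equals the coefficient of $y_1y_2$ in $g$. So all $\lambda_t$ have the same value $\lambda$, and $q'=\lambda q$.

It follows that $f'-\lambda f=\sum_i e_i\ell_i'$ with affine functions $\ell_i'$. Each $\ell_i'$ vanishes at the zeros of $q_*$ or of $q_{\pi_i}$, and is therefore zero.
\end{proof}

\section{Perfect Delone polytopes}
\label{sec:delone}

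In this section we prove Theorem~\ref{th:delone}. Note first that a $d$-dimensional Delone polytope $\conv Z(f)$ has at most $2^d$ vertices. Otherwise two points of $Z(f)$ would be congruent modulo $2$, and $f$ would be negative at their midpoint.

\subsection{The lower bound}

Let $B$ be an affine basis of $\ZZ^n$. Let $H$ be the cone of polynomials of degree at most two which vanish on $B$ and are non-negative on $\ZZ^n$. This is the \textit{hypermetric cone} on $n+1$ points. It contains no line. By a theorem of Deza, Grishukhin, Laurent \cite{DGL}, see also \cite[Section 14.2]{DL}, finitely many of the inequalities $f(u)\ge0$, $u\in\ZZ^n$, suffice to define it. Consequently, if $f$ spans an extreme ray of $H$, then its multiples are the only polynomials of degree at most two which vanish on $Z(f)$.

Take $B$ and one of the $(a!)^m$ facets from Proposition~\ref{prop:cut}. Let $g$ be a multilinear polynomial defining this facet, and let $Z\supseteq B$ be its set of zeros in $\{0,1\}^n$. Every polynomial of degree at most two which vanishes on $Z$ has the form
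\begin{equation}\label{eq:lift}
\lambda g+\sum_{i=1}^n c_i\,u_i(u_i-1).
\end{equation}
On $\ZZ^n\setminus\{0,1\}^n$ the sum $\sum_i u_i(u_i-1)$ is at least a positive constant times $1+\|u\|^2$. So for $\lambda=1$ and large $c_i$ the polynomial \eqref{eq:lift} lies in the face of $H$ on which $Z$ consists of zeros. Write it as a sum of generators of extreme rays of this face. They all have the form \eqref{eq:lift}, and one of them, say $f$, has $\lambda>0$. Then
\[
Z(f)\cap\{0,1\}^n=Z.
\]

Since $f$ is determined by its integral zeros, we may scale it to have rational coefficients. Its quadratic part is positive semidefinite because $f\ge0$ on $\ZZ^n$. Along an integral vector in the kernel of the quadratic part, $f$ is affine and non-negative, hence constant. Therefore $f=f_0\circ\varphi$, where $\varphi:\ZZ^n\to\ZZ^d$ is a surjective affine map, $1\le d\le n$, and the quadratic part of $f_0$ is positive definite. The set $Z(f_0)$ contains $\varphi(B)$, so it is affinely spanning. A polynomial vanishing on $Z(f_0)$ pulls back to one vanishing on $Z(f)$. So $D=\conv Z(f_0)$ is a perfect Delone polytope.

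Fix a representative in each equivalence class. After changing $\varphi$ we may assume that $D$ is one of them. The facet can be recovered from $D$ and $\varphi$, since
\[
Z=\{u\in\{0,1\}^n:\varphi(u)\text{ is a vertex of }D\}.
\]
The map $\varphi$ is determined by the images of the $n+1$ points of $B$, and these are vertices of $D$. So for a given $D$ there are at most $2^{n(n+1)}$ possibilities for $\varphi$. With $a=\lfloor n/4\rfloor$ and $m=n-2a-2$ we get
\[
N(n)\ge2^{-n(n+1)}(a!)^m=n^{(1/8-o(1))n^2}.
\]

\subsection{The upper bound}

Let $D=\conv Z(f)$ be a perfect Delone polytope of dimension $d$ with $0\in Z(f)$. For a non-zero $t\in\ZZ^d$, the non-constant affine function $f(u)-f(u-t)$ separates $D$ from $D+t$. Hence the interior of $D-D$ contains no non-zero integral point. By John's theorem there is a centered ellipsoid $E$ with
\[
E\subseteq D-D\subseteq\sqrt d\,E.
\]
In the Euclidean norm with unit ball $E$, all non-zero vectors of $\ZZ^d$ have length at least $1$. By Banaszczyk's transference theorem \cite{B}, the dual lattice contains $d$ linearly independent vectors of length at most $d$. So it has a basis of vectors of length at most $d^2$, see \cite[Chapter V, Lemma 8]{C}. Using this basis as coordinate functions, we see that $D$ is equivalent to a polytope in the box $[-d^3,d^3]^d$.

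Assume now that $D$ lies in this box. Map the integral points $u$ of the box to $\bigl((u_i)_i,(u_iu_j)_{i\le j}\bigr)$ and take the convex hull. We get a full-dimensional lattice polytope in $[-d^6,d^6]^s$, where $s=d(d+3)/2$. Since $D$ is perfect, $f$ defines a facet of it, and this facet determines $D$. By Lemma~\ref{lem:facets}(i) there are at most $(s+1)!\,(2d^6)^s$ facets. Summing over $d\le n$ gives $N(n)\le n^{(4+o(1))n^2}$. This completes the proof of Theorem~\ref{th:delone}.

\section{Concluding remarks}
\label{sec:remarks}

The three theorems determine the logarithms of the quantities in question up to constant factors. We do not know the correct constants. The lattices of Theorem~\ref{th:contact} are not explicit, and the exponent $1/2$ there comes from the relation $p\approx k^2$ in Proposition~\ref{prop:lattice}. Theorem~\ref{th:delone} counts polytopes of dimension at most $n$, and we have not proved its lower bound for dimension exactly $n$.

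Section~\ref{sec:delone} also shows that the hypermetric cone on $n$ points has at least $n^{(1/8-o(1))n^2}$ extreme rays.

With $m=\lceil\log a\rceil$, Proposition~\ref{prop:sparse} gives $0/1$-polytopes of dimension $d$ with $d^{(1-o(1))d}$ facets. The random constructions of B\'ar\'any, P\'or \cite{BaP} and of Gatzouras, Giannopoulos, Markoulakis \cite{GGM} reach $d^{(1/2-o(1))d}$. We recall a recent announcement of the stronger bound, due we believe to Castillo and Ferroni, and we claim no priority for it. What we needed here are the additional properties that the vertices have few ones and are cut out by linear equations.

\end{document}
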